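\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mf}{\mathfrak}
\newcommand{\h}{\mf h}
\newcommand{\n}{\mf n}
\newcommand{\m}{\mf m}
\newcommand{\p}{\mf p}
\newcommand{\q}{\mf q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sR}{\mathcal R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pspec}{PSpec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\title{Prime spectra of algebras twisted by solvable groups}
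\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected solvable complex algebraic group act on a finitely generated commutative algebra $A$. Every nilpotent solution of the classical Yang-Baxter equation gives a Poisson bracket on $A$, and a Drinfeld twist deforms it to an algebra $R$. We prove that the prime spectrum of $R$ is homeomorphic to the Poisson spectrum of $A$, that primitive ideals correspond to Poisson primitive ideals, and that both algebras satisfy the Dixmier-Moeglin equivalence. Lecoutre and Sierra proved this for one family of actions of the two-dimensional nonabelian Lie algebra. Solvability cannot be omitted. For that Lie algebra we also give a homeomorphism by a closed formula, valid for every noetherian $A$.
\end{abstract}

\maketitle

\section{Introduction}

If a noncommutative algebra $R$ deforms a Poisson algebra $A$, the orbit method predicts that $\Spec R$ is homeomorphic to the space $\Pspec A$ of prime Poisson ideals \cite{Go}. The model is Mathieu's theorem \cite{Ma} for enveloping algebras of solvable Lie algebras. One can often match the two spaces one stratum at a time. The hard part is to control inclusions between primes in different strata.

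Lecoutre and Sierra \cite{LS} confirmed the prediction for their Artin-Schelter regular algebras $R(n,a)$, which extend an example of Pym \cite{Pym}. Here $A=\C[X_0,\dots,X_n]$ carries the derivations $\Delta(X_i)=X_{i-1}$ and $\Gamma(X_i)=(a+i)X_i$, and the bracket and product come from the formula of \cite{CGG}:
\begin{equation}\label{cgg}
\{f,g\}=\Delta(f)\Gamma(g)-\Gamma(f)\Delta(g),\qquad f*g=\sum_{k\ge0}\Delta^k(f)\binom{\Gamma}{k}(g).
\end{equation}
They also matched the primitive ideals and proved the Dixmier-Moeglin equivalence on both sides. Their argument reduces to Jordan's theorem \cite{Jo} on Ore extensions of commutative rings, and so is confined to brackets of rank two.

Beck and Lecoutre \cite{BL} studied \eqref{cgg} for other pairs of derivations, extending the regularity and Calabi-Yau results of \cite{LS}. Homeomorphisms of spectra are known for several twists by commutative groups \cite{Va,Br,GLz}. In higher rank, Brown and Gelaki \cite{BGe} stratified the simple modules of twisted unipotent groups, and Gelaki \cite{Ge} found the primitive spectrum when a group acts on itself by translation. We know of no earlier comparison of the two spectra for general actions of nonabelian groups.

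In this paper we allow any solvable group, any rank and any action. Let $G$ be a connected solvable affine algebraic group over $\C$, with Lie algebra $\mf g$, and let $\mf u$ be the Lie algebra of its unipotent radical. A solution $r=\sum x^j\otimes x_j\in\wedge^2\mf g$ of the classical Yang-Baxter equation is \emph{nilpotent} if $r\in\mf g\wedge\mf u$. These are the solutions that classify the torus-trivial twists of $G$ \cite{Ge}. If $G$ acts rationally on a commutative algebra $A$, then $\{f,g\}=\sum x^j(f)x_j(g)$ is a Poisson bracket. Following Drinfeld \cite{Dr}, we construct a deformation $R(A,r)$ of this Poisson algebra. For $r=\Delta\wedge\Gamma$ as above it is $R(n,a)$ (Example~\ref{eg:LS}).

\begin{theorem}\label{ithm1}
{\rm (Theorems~\ref{thm:spectra} and \ref{thm:DME})}
Let $r$ be nilpotent, let $A$ be any finitely generated commutative algebra with a rational $G$-action, and let $R=R(A,r)$.
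\begin{enumerate}
\item $R$ is noetherian and all its prime ideals are completely prime.
\item There is a homeomorphism $\Pspec A\to\Spec R$, under which Poisson primitive ideals correspond to primitive ideals.
\item $R$ satisfies the Dixmier-Moeglin equivalence and $A$ satisfies its Poisson analogue.
\end{enumerate}
\end{theorem}

This covers every twist by a Hopf $2$-cocycle of a unipotent group, including the Hopf algebras of \cite{BGe} (Example~\ref{eg:unip}). It fails without solvability (Example~\ref{eg:gl}). We do not treat solutions with nonzero image in $\wedge^2(\mf g/\mf u)$, which lead to $q$-commuting variables.

In rank two we can drop the group, and the homeomorphism is explicit.

\begin{theorem}\label{ithm2}
Let $A$ be a commutative noetherian $\C$-algebra with derivations $\Delta,\Gamma$ such that $[\Delta,\Gamma]=\Delta$ is locally nilpotent. Then the linear map
\[\Phi=\sum_{k\ge0}\binom{\Gamma}{k}\Big(\frac{\Delta}{2!}+\frac{\Delta^2}{3!}+\cdots\Big)^k\]
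induces a homeomorphism $\Pspec A\to\Spec(A,*)$.
\end{theorem}

To prove Theorem~\ref{ithm1} we tensor $R$ with a simple algebra, much as in Losev's decomposition theorem for $W$-algebras \cite{Lo}. The result is a localised factor of a solvable enveloping algebra, with roots, complex powers, logarithms and exponentials of certain noncentral elements adjoined. Mathieu's theorem does not see how primes split in this extension. We show that the splitting is independent of the deformation parameter, and then use the principal ideal theorem to show that the inclusions are too.

Sections~\ref{N} and \ref{F} contain the construction and the tensor decomposition. Section~\ref{D} puts the Dixmier map in a family, and Section~\ref{Z} controls the splitting. Theorem~\ref{ithm1} is proved in Sections~\ref{P} and \ref{DM}. Section~\ref{E} contains the examples and the proof of Theorem~\ref{ithm2}.

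\section{Notation and definitions}\label{N}

We work over $\C$. A \emph{family} is a torsionfree $\C[\hbar]$-algebra $\Lambda$ that is commutative modulo $\hbar$. The bracket $\{a,b\}=\hbar^{-1}(ab-ba)$ descends to each fibre $\Lambda_c=\Lambda/(\hbar-c)$. Ideals of families and their fibres, including prime ideals, are required to be stable under brackets. The words \emph{commute}, \emph{central} and \emph{simple} also refer to the bracket. For $c\neq0$ this changes nothing, while $\Spec\Lambda_0$ is the Poisson spectrum. In the noetherian case the minimal primes over an ideal are automatically stable \cite[\S3.3]{Dix}.

A \emph{weight vector} for a Lie algebra $\q$ is a nonzero common eigenvector. We write $U_\hbar(\q)$ for the family generated by $\q$ with $\{x,y\}=[x,y]$, and $U_c(\q)$ for its fibres.

Write $r=\sum x^j\otimes x_j$ with as few terms as possible. The $x^j$ and the $x_j$ span the same subalgebra $\h$, and $\omega(x^i,x_j)=\delta_{ij}$ defines a nondegenerate $2$-cocycle on it \cite{Dr}. Put $\n=\h\cap\mf u$ and $\Psi=(\h/\n)^*$. Then $[\h,\h]\subseteq\n$, and nilpotence of $r$ means that $\n^\perp\subseteq\n$. Let $\hat\h=\h\oplus\C\kappa$ be the central extension defined by $\omega$, let $\hat\n=\n\oplus\C\kappa$, and put $U=U_\hbar(\hat\h)/(\kappa-1)$. Thus $U_0$ is the coordinate ring of the hyperplane $\kappa=1$ in $\hat\h^*$. Let $o$ be the point of this hyperplane that vanishes on $\h$.

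Choose a finitely generated subgroup $X\subseteq\Psi$ containing the restrictions of the differentials of all characters of $G$. Let $H$ be the Zariski closure of the group generated by $\exp\h$ in
\[G\times GL(\hat\h)\times\operatorname{Hom}(X,\C^\times)\times\h/\n,\]
and let $N=\exp\n$. Then $H$ is connected and solvable, and $H/N$ is commutative. The algebra $\sO(H/N)\cong\C[X]\otimes S(\Psi)$ is generated by functions $w_\chi$ ($\chi\in X$) and $\ell_\psi$ ($\psi\in\Psi$), with $w_\chi(1)=1$ and $\ell_\psi(1)=0$, on which left translation acts by
\[x\cdot w_\chi=\chi(x)w_\chi,\qquad x\cdot\ell_\psi=\psi(x)\qquad(x\in\h).\]

Since $\omega$ is nondegenerate, the orbit $Ho=H/C$ is open in the hyperplane and $\Lie H=\h\oplus\Lie C$. In particular $C\cap N=1$. The orbit is affine because $H$ is solvable, so $\sO(H/C)=U_0[\delta^{-1}]$ for a weight vector $\delta$. The algebra $\sO(H/CN)$ is generated by the $w_\chi$ with $\chi$ in a subgroup $X_0\subseteq X$ and the $\ell_\psi$ with $\psi$ in a subspace $Y_0\subseteq\Psi$. Neither $X_0$ nor $Y_0$ depends on $X$. As $\Lie(H/CN)\cong\h/\n$, we have
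\[\Psi=(\C\otimes X_0)\oplus Y_0.\]
Fix a $\Q$-linear complement $\Q'$ to $\Q$ in $\C$. After enlarging $X$ we may assume that
\[X=X_1\oplus X_2,\qquad X_0\subseteq X_1\subseteq\Q\otimes X_0,\qquad X_2\subseteq(\Q'\otimes X_0)\oplus Y_0.\]
We write $\chi=\chi_1+\chi_2$ accordingly. The group $X_1/X_0$ is finite.

The differential at $o$ of an $N$-invariant function lies in $\n^\perp\subseteq\n$. By homogeneity, every element of $U_0^N$ is therefore a polynomial in $\hat\n$. Symmetrisation is multiplicative on the invariants of a nilpotent Lie algebra \cite[4.8.12]{Dix}, so it gives an equivariant algebra embedding $\sO(H/CN)\subseteq U[\delta^{-1}]$. Define
\[W=\sO(H/N)\otimes_{\sO(H/CN)}U[\delta^{-1}],\qquad\{x,a\}=x\cdot a\quad(x\in\h,\ a\in\sO(H/N)).\]
To obtain this ring structure, adjoin the $w_\chi$ and $\ell_\psi$ to $U[\delta^{-1}]$ as skew Laurent and skew polynomial variables. For $\chi\in X_0$ and $\psi\in Y_0$, the ratio of the two copies of $w_\chi$ and the difference of the two copies of $\ell_\psi$ are central, and we set them equal to $1$ and $0$.

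Thus $W$ is a family with a rational $H$-action. It is free over $U[\delta^{-1}]$ on the monomials $w_\chi\ell^\alpha$, where $\chi$ runs over representatives of $X/X_0$ and the variables $\ell$ are indexed by a basis of $X_0$. Since $C\cap N=1$, we have $W_0=\sO(H)$.

For a rational $H$-module $M$ put $T(M)=(M\otimes W)^H$. For a commutative $H$-algebra $A$ we define $\sR=T(A)$ and $R(A,r)=\sR_1$.

\section{First properties}\label{F}

In this section we check that $\sR$ deforms $A$, and we relate it to an enveloping algebra.

\begin{lemma}\label{lem:T}
The functor $T$ is exact and commutes with specialisation of $\hbar$. If $\dim M<\infty$ then $T(M)$ is free of rank $\dim M$ over $\C[\hbar]$. Multiplication $W\otimes_{\C[\hbar]}T(M)\to M\otimes W$ is bijective. Finally, $\sR_0\cong A$ as Poisson algebras.
\end{lemma}
\begin{proof}
By passing to direct limits we may assume that $\dim M<\infty$. Let $W^{(k)}=\bigoplus w_\chi\ell^\alpha\delta^{-k}U$. Symmetrisation gives $W^{(k)}\cong W^{(k)}_0[\hbar]$ as $H$-modules. So for large $k$ the module $(M\otimes W^{(k)})^H$ is free of rank $\dim M$, and its formation commutes with specialisation. The inclusion of this module in the next one is injective in every fibre, because $U_c$ is a domain. Hence it is bijective.

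In each fibre $T$ is left exact and preserves dimension, so $T$ is exact. If $M$ is one-dimensional of weight $\chi$, then $T(M)$ is spanned by the unit $w_{-\chi}$. The assertion about multiplication follows by induction on $\dim M$.

Evaluation at $1$ identifies $\sR_0$ with $A$, and $f$ corresponds to $\tilde f:h\mapsto hf$. The Hamiltonian vector fields of $\h$ and of $\sO(H/N)$ are tangent to $\h$ at $1$, so the Poisson bivector at $1$ lies in $\wedge^2\h$. On $\h$, the function $\tilde f$ has the same differential as $\sum x_j(f)x^j$. Therefore
$\{\tilde f,\tilde g\}(1)=\sum\omega(x^i,x^j)x_i(f)x_j(g)=\sum x^j(f)x_j(g)$.
\end{proof}

Let $\Lambda=W^{\rm op}\otimes_{\C[\hbar]}\sR$. From now on we map $\hat\h$ to $W^{\rm op}\subseteq\Lambda$ by $x\mapsto-x$. This preserves brackets, and $\{x,w\}=x\cdot w$ for $w\in W^{\rm op}$.

\begin{lemma}\label{lem:dec}
\begin{enumerate}
\item The map $Q\mapsto W^{\rm op}\otimes Q$ is an isomorphism of posets $\Spec\sR\to\Spec\Lambda$.
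\item There is an algebra map $A\to\Lambda$ such that $\{x,a\}=x(a)$ for $x\in\h$ and $a\in A$, and multiplication $A\otimes W^{\rm op}\to\Lambda$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonzero ideal of $W_c$ is $\h$-stable, so it contains a weight vector. By Lemma~\ref{lem:T} this is a scalar multiple of a unit $w_\chi$. Thus $W_c$ is simple with centre $\C$. The same argument shows that $W\otimes\C(\hbar)$ is central simple over $\C(\hbar)$, and (1) follows.

(2) By Lemma~\ref{lem:T}, the rule $(w'\otimes s')(ws)=ww's's$, for $w,w'\in W$ and $s,s'\in\sR$, makes $A\otimes W$ a free $\Lambda$-module with basis $1$. An element $a=\sum w_is_i$ of $A$ is central in $A\otimes W$, so multiplication by $a$ is the action of $\sum w_i\otimes s_i$. This defines the map, and applying products to $1$ proves bijectivity. The element $x\in\h$ acts as $\hbar$ times the diagonal action of $x$, minus left multiplication by $x\in W$. This gives the relation.
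\end{proof}

Until Section~\ref{P} we assume that $A=S(V)$, where $V$ is a finite-dimensional $H$-module. Choose a basis $v_1,\dots,v_n$ such that each $V_i=\langle v_1,\dots,v_i\rangle$ is stable. Put
\[\m_i=V_i\rtimes\hat\n\quad(0\le i\le n),\qquad\m_{n+1}=\q=V\rtimes\hat\h,\qquad B=U_\hbar(\q)/(\kappa+1).\]
For $i\le n$, the Lie algebra $\m_i$ is an ideal of $\m_{i+1}$ and acts nilpotently on $\q$. The derivation $\{\delta,-\}$ of $B$ is locally nilpotent, so we may invert $\delta$. By Lemma~\ref{lem:dec},
\[\Lambda=\bigoplus B[\delta^{-1}]\,w_\chi\ell^\alpha.\]

The derivations $\partial_\psi=\{-,\ell_\psi\}$ of $\Lambda$ are locally nilpotent. Checking on $W^{\rm op}$ and on $\sR$ shows that $w_\chi^{-1}aw_\chi=e^{\hbar\partial_\chi}(a)$, that is,
\begin{equation}\label{exp}
w_\chi^{-1}\{-,w_\chi\}=\hbar^{-1}(e^{\hbar\partial_\chi}-1).
\end{equation}
For $\chi\in X_0$ we can solve this for $\partial_\chi$ by the logarithmic series. Since $X_0$ and $Y_0$ span $\Psi$, we obtain:
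\begin{equation}\label{inner}
\text{each $\partial_\psi$ is built from brackets with, and multiplications by, elements of $U_\hbar(\m_0)[\delta^{-1}]$.}
\end{equation}
So $\partial_\psi$ preserves the images of all the $U_\hbar(\m_i)[\delta^{-1}]$, and every ideal that occurs below. Also, anything that commutes with $\m_0$ commutes with $\sO(H/N)$. In particular
\[\Lambda'=\bigoplus_{\chi\in X_1/X_0}w_\chi B[\delta^{-1}]\]
is a graded subalgebra, and $\Lambda$ is an iterated skew Laurent and skew polynomial extension of it.

We can build $\Lambda$ from $\sO(H/N)[\hbar]$ by adjoining in turn a suitable basis of $\n$, the $v_i$, and a basis of $\h$ modulo $\n$. By \eqref{inner}, each new element acts as a derivation of the preceding ring. Hence $\Lambda$ is noetherian and its primes are completely prime \cite{Si}. The same applies to $\Lambda'$. As $\Lambda$ is faithfully flat over $\sR$, Lemmas~\ref{lem:T} and \ref{lem:dec} now give Theorem~\ref{ithm1}(1).

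\begin{lemma}\label{lem:pure}
There is a strictly decreasing function $d:\Spec\Lambda'\to\mathbb N$, invariant under the automorphisms given by the grading, with the following property. Suppose that $Q\cap\C[\hbar]=0$, that $e\in B/(Q\cap B)$ is a weight vector for $\q$, and that $Q'$ is minimal over $Q+(e)$. Then $d(Q')=d(Q)-1$.
\end{lemma}
\begin{proof}
Filter $S(V)$ by $\deg v_i=i$. Then $H$ acts on $\gr S(V)$ by scaling monomials. Since $T$ is exact and the $w_\chi$ commute, $\gr\sR$ is a polynomial ring over $\C[\hbar]$. So $\sR$ is Auslander regular and Cohen-Macaulay \cite{Bj,MS}. In a prime factor of such a ring, a prime minimal over a nonzero normal element has height one \cite[4.1.11]{MR}, and factoring it out lowers the Gelfand-Kirillov dimension by exactly one \cite[Theorem~1.4]{GLn}.

The ideal $Q\Lambda$ is prime, so $\Lambda/Q\Lambda=W^{\rm op}\otimes\overline\sR$ for a prime factor $\overline\sR$ of $\sR$. Let $d(Q)$ be the Gelfand-Kirillov dimension of $\overline\sR$. The grading comes from one on $W$ and so on $\sR$, whence $d$ is invariant. The element $e$ commutes with $\m_0$, so it is normal in $\Lambda/Q\Lambda$. If it has $\h$-weight $\chi$, then $w_\chi^{-1}e$ is $\h$-invariant and hence is a normal element of $\overline\sR$. Now $Q'\Lambda$ corresponds to a prime minimal over this element.
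\end{proof}

\section{The Dixmier map in families}\label{D}

In this section $\q$ is any finite-dimensional solvable Lie algebra. We show that each Poisson prime of $S(\q)$ extends to a well-behaved family.

Let $\p$ be a polarisation of $f\in\q^*$, and let $\rho=\frac12\operatorname{tr}_{\q/\p}\operatorname{ad}$. For $c\ne0$ let $I_c(f)\subseteq U_c(\q)$ be the annihilator of the module induced from the character $f+c\rho$ of $\p$. Under $U_c(\q)\cong U(\q)$ this is Dixmier's ideal $I(f/c)$. Let $I_0(f)$ be the ideal of the orbit of $f$ under the algebraic adjoint group. For $P\in\Pspec S(\q)$, with zero set $\mathcal V(P)$, put $P_c=\bigcap_{f\in\mathcal V(P)}I_c(f)$. Let $P_\hbar\subseteq U_\hbar(\q)$ be the intersection of the preimages of the $P_c$ with $c\neq0$. We use three known results.
\begin{enumerate}
\item[(D1)] The map $f\mapsto I(f)$ induces a homeomorphism from the orbit space onto the primitive spectrum of $U(\q)$ \cite{Ma}. Consequently $P\mapsto P_c$ is a homeomorphism $\Pspec S(\q)\to\Spec U_c(\q)$; see \cite[\S8]{Go}.
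\item[(D2)] If $\m$ is an ideal of $\q$, then $P_c\cap U_c(\m)=(P\cap S(\m))_c$ \cite[6.5.1]{Dix}.
\item[(D3)] If $\q$ is nilpotent, the symmetrisation of an invariant $z\in S(\q)$ is congruent to $z(f)$ modulo $I_c(f)$ \cite{Du}.
\end{enumerate}
The formula in (D2) also holds if $\q=V'\rtimes\m$ with $V'$ abelian. Indeed, let $\C^\times$ scale $V'$. Then
$(\bigcap_t tP_c)+(V')=(P_c\cap U_c(\m))+(V')$
for every $c$. The homeomorphism in (D1) commutes with automorphisms and with factoring out $V'$, so it matches the closed sets defined by the left-hand sides.

For fixed $c$, realisations by differential operators like the one in the next proof are classical. We need uniformity in $c$.

\begin{lemma}\label{lem:model}
Let $Z$ be the Poisson centre of $\Frac(S(\q)/P)$. There is a multiplicative set $\sE$ of weight vectors in $U_\hbar(\q)/P_\hbar$ such that $\sD=(U_\hbar(\q)/P_\hbar)[\sE^{-1}]$ has the following properties.
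\begin{enumerate}
\item $\sD$ is a domain with centre $Z[\hbar]$, the ring $\sD\otimes_{Z[\hbar]}Z(\hbar)$ is simple, and $\sD/\pi\sD$ is a domain for every irreducible $\pi\in Z[\hbar]$.
\item $\sD_c$ is a simple localisation of $U_c(\q)/P_c$, with centre $Z$. Every weight vector in $\Frac\sD_c$ lifts to a weight vector in $\sD$.
\item Given $e\in\sE$ and $z\in Z[\hbar]$, there is a dense open set of $f\in\mathcal V(P)$ such that, for all $c$, we have $e\notin I_c(f)$ and $z$ reduces to the scalar $z(f,c)$ modulo $I_c(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a complete flag of ideals $\q_j$, and let $\p=\p(f)$ be the corresponding Vergne polarisation \cite[1.12.3, 1.12.10]{Dix}. Each $\p_j=\p\cap\q_j$ is a polarisation of $f|_{\q_j}$. Put $L_j(f)=\{p-f(p):p\in\p_j\}\subseteq\q\oplus\C$. Let $F_j$ be the field of rational functions on $\mathcal V(P)$ that factor through $f\mapsto L_j(f)$, and write $L$ and $F$ for the last terms.

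The stabiliser of $L_{j-1}(f)$ in $\q_j$ contains $\p_j$. It lies in the orthogonal of $\p_{j-1}$ in $\q_j$, which is isotropic, so it equals $\p_j$. Likewise the stabiliser of $L(f)$ is $\p$. Thus, at the generic point $f$, the space $\p_j$ is defined over $F_{j-1}$, and $F_j$ is generated over $F_{j-1}$ by the $f(p)$ with $p\in\p_j$ defined over $F_{j-1}$. Also $(\q\otimes F)/\p$ embeds in $\operatorname{Der}F$. Note that $\rho$ is the restriction of a constant character of $\q$, namely half the sum of the weights of certain $\q_j/\q_{j-1}$.

Form the smash product $U_\hbar(\q)\otimes F$, in which $\{x,a\}=x(a)$. The elements $p-f(p)-\hbar\rho(p)$, for $p\in\p\subseteq\q\otimes F$, commute with $F$ and form a $\q$-stable space. So the left ideal they generate is two-sided, and the factor ring $\sD_F$ is the generic induced module. Its order filtration has associated graded ring $S_F((\q\otimes F)/\p)[\hbar]$. Brackets with $F$ lower the order, and the centraliser of $F$ is the part of order zero, in $\sD_F$ and in each fibre. The kernels of $U_\hbar(\q)\to\sD_F$ and $U_c(\q)\to(\sD_F)_c$ are $P_\hbar$ and $P_c$. For $c=0$ this uses $f+\p^\perp\subseteq\mathcal V(P)$, which holds because the orbit of $f$ under $\exp\p$ is open in $f+\p^\perp$.

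Let $F'=F\cap(U_\hbar(\q)/P_\hbar)$. Induction on $j$, using $f(p)=p-\hbar\rho(p)$ and clearing denominators, gives $\Frac F'=F$. Let $\sE$ be the set of weight vectors in $F'$. By Lie's theorem $F''=F'[\sE^{-1}]$ has no nontrivial $\q$-stable ideals. Considering ideals of denominators, we see that $F''$ contains all weight vectors of $F$.

Let $e$ be a vector of weight $\lambda$ in $\sD_F$ or in a fibre. If $e$ commutes with $F_{j-1}$, then $\{f(p),e\}=\lambda(p)e$ for the generators $f(p)$ of $F_j$. Comparing orders gives $\lambda(p)=0$. So $e$ commutes with $F$ and has order zero. In a fibre it therefore lies in $F''$ and is a unit. In $\sD_F$ it is such a unit times an element of $F^\q[\hbar]$.

For irreducible $\pi\in F^\q[\hbar]$, the $F''$-torsion submodule of $\sD/\pi\sD$ is $\q$-stable. If it were nonzero it would contain a weight vector, whose annihilator would be a nontrivial stable ideal. Hence $\sD/\pi\sD$ embeds in $\sD_F/\pi\sD_F$. The latter is a domain because $F^\q$ is algebraically closed in $F$. Every nonzero ideal contains a weight vector, so the simplicity statements follow. Ideals of denominators then give the rest of (1) and (2); the case $c=0$ shows that $F^\q=Z$. For (3), an element $a\in F'$ acts on the generator of the induced module by $a(f)$, on an open set independent of $c$.
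\end{proof}

By (3), automorphisms of $\q$ that preserve $P$ act on $Z\subseteq\sD$ as they do on rational functions. The same therefore holds for derivations. The next proof takes limits of polarisations, a standard device in work on the continuity of the Dixmier map \cite[\S6.4]{Dix}, \cite{Ma}.

\begin{lemma}\label{lem:boundary}
Let $e\in\sE$. Every prime of $U_\hbar(\q)$ containing $P_\hbar$ and $e$ contains $P'_\hbar$ for some $P'\supsetneq P$.
\end{lemma}
\begin{proof}
We first show that the image of $P_\hbar$ in $S(\q)$ has radical $P$. Let $\mathcal X$ be the closure in a Grassmannian of the image of the rational map $L$. Factor the sheaf $U_\hbar(\q)\otimes\sO_{\mathcal X}$ by the left ideal generated by the $l-\hbar\rho(l)$, where $l$ is a local section of the tautological bundle and $\rho(1)=0$. Then factor out the $\hbar$-torsion, and call the result $\sM$. Its generic stalk is $\sD_F$, so the section $1$ has annihilator contained in $P_\hbar$.

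The graded sheaf $\gr\sM$ is coherent over $S(\q)[\hbar]\otimes\sO_{\mathcal X}$ and $\mathcal X$ is projective. So $M=H^0(\mathcal X,\sM)$ is finitely generated over $U_\hbar(\q)$. The support of $\sM/\hbar\sM$ lies in $\{(g,L)\in\q^*\times\mathcal X:g|_L=0\}$. This is an affine bundle over an open subset of $\mathcal X$, so it is irreducible and maps into $\mathcal V(P)$. Thus if $u\in U_\hbar(\q)$ lifts an element of $P$, then $u^kM\subseteq\hbar M$ for some $k$. The $\hbar$-torsion of $M/U_\hbar(\q)1$ is killed by some $\hbar^s$. Hence $u^{k(s+1)}1\in\hbar U_\hbar(\q)1$, and so $u^{k(s+1)}\in P_\hbar+(\hbar)$, as required.

Next apply (D1) to $\q\oplus\C\hbar$, using $U_\hbar(\q)[\hbar^{-1}]\cong U(\q)[\hbar^{\pm1}]$. It shows that, for $c\ne0$, the ideal $I_c(g)$ contains $P_\hbar$ only if $g\in\mathcal V(P)$.

So each ordinary primitive ideal containing $P_\hbar$ and $e$ is either some $I_c(g)$ with $c\ne0$, or the ideal of a point $g$ in the fibre at $0$, and in both cases $g\in\mathcal V(P)$. By Lemma~\ref{lem:model}(3), all these $g$ lie in one proper closed stable subset of $\mathcal V(P)$. Each such primitive ideal thus contains $\bigcap P'_\hbar$, where $P'$ runs over the finitely many components of this subset. The lemma follows because $U_\hbar(\q)$ is a Jacobson ring.
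\end{proof}

\section{Central elements}\label{Z}

In this section we study the primes of $\Lambda_c$ that lie over a given prime of $B_c$. Fix $P\in\Spec B_0$. By (D2), applied along the chain of the $\m_i$, and (D3), the condition $\delta\notin P_c$ is independent of $c$. We assume that it holds.

Apply Lemma~\ref{lem:model} to $P\cap S(\m_i)$ to obtain $\sD^i$ and $Z_i$, and put $\sA^i=\sD^i[\delta^{-1}]$. We omit the index when $i=n+1$. By (D2) all the $\sA^i$ lie in $\Frac\sD$, and their fibres lie in $\Frac\sD_c$. An element of $\bigoplus w_\chi\ell^\alpha\Frac\sA^i$, or of the analogous ring for a fibre, is central if and only if it commutes with $\m_i$.

\begin{lemma}\label{lem:const}
\begin{enumerate}
\item The centre of $\sA^i$ is $Z_i[\hbar]$. If an element of $\sO(H/CN)$ is central in $\sA^i$, then its image lies in $Z_i$.
\item Let $\chi\in X_1$ and $m\chi\in X_0$, with $m>0$. If $w_\chi\Frac\sA^i$ contains a nonzero central element, then the central elements of $w_\chi\sA^i$ form a module $Z_i[\hbar]\beta$ with $\beta^m\in Z_i^\times$.
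\end{enumerate}
\end{lemma}
\begin{proof}
By (D2) and (D3), if $a\in\sO(H/CN)$ reduces to a scalar modulo $I_c(f)$, then that scalar is $a(f)$, which does not depend on $c$. Lemma~\ref{lem:model}(3) now shows that no irreducible $\pi\in Z_i[\hbar]$ divides $\delta$. So $\sA^i/\pi\sA^i$ is a nonzero domain, and (1) follows.

For (2), the denominators of a central element form an ideal. By Lemma~\ref{lem:model}(1) there is thus a nonzero central $\beta\in w_\chi\sA^i$, and $\beta^m\in Z_i[\hbar]$. If $\pi$ divides $\beta^m$ then it divides $\beta$, since $\sA^i/\pi\sA^i$ is a domain. After finitely many divisions $\beta^m\in Z_i^\times$. Then $\beta$ is a unit, and (1) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $i\le n$. The centraliser of $Z_i$ in $\sA^{i+1}_c$ lies in a subring $\sA^i_c\otimes_{Z_i}K$ of $\Frac\sD_c$, where $K\supseteq Z_{i+1}$ commutes with $\sA^i_c$. If $i<n$ and $v_{i+1}$ does not commute with $Z_i$, then $K=Z_i=Z_{i+1}(y)$ with $\{v_{i+1},y\}=1$.
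\end{lemma}
\begin{proof}
As $\m_i$ is nilpotent, $\sD^i_c$ is a Weyl algebra over $Z_i$ if $c\neq0$ \cite[\S4.7]{Dix}, and a Poisson-Weyl algebra if $c=0$ \cite{Ve}. Its standard generators act locally nilpotently on the ring $S$ generated by $\sD^{i+1}_c$ and $Z_i$. So $S$ is the tensor product of the $\C$-algebra they generate with its centraliser. The centraliser of $Z_i$ in $S$ is therefore $\sD^i_c\otimes_{Z_i}K$, where $K$ is the centraliser of $\sD^i_c$. Clearing powers of $\delta$ gives the first statement.

The derivation $\{v_{i+1},-\}$ is locally nilpotent on a subring with fraction field $Z_i$. If it is nonzero, then $Z_i$ is generated over its constants by an element $y$ with derivative $1$. The centraliser of $y$ in $\sD^i_c[v_{i+1}]$ is then $\sD^i_c$. It follows that $Z_{i+1}$ is the field of constants, that $S=\sD^i_c[v_{i+1}]$, and that $K=Z_i$.
\end{proof}

The next result is the key to the paper.

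\begin{proposition}\label{prop:split}
Let $c\in\C$ and $b\in\sA_c$.
\begin{enumerate}
\item The space $\Psi(P)=\{\psi\in\Psi:\partial_\psi(V)=0\text{ in }\sA_c\}$ does not depend on $c$.
\item For $\xi=\sum z_j\otimes\psi_j\in Z\otimes X_0$ put $\ell_\xi=\sum z_j\ell_{\psi_j}$. If $\ell_\xi+b$ commutes with $\m_n$, then $\xi\in Z\otimes(X_0\cap\Psi(P))$.
\item If $w_\chi b$ is central and nonzero, then $\chi_2\in\Psi(P)$. If moreover $\chi\in X_1$, then $w_\chi\sA$ contains a nonzero central element.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Psi_i=\{\psi:\partial_\psi(V_i)=0\text{ in }\sA^i_c\}$. For $i\le n$ and $b\in\sA^i_c$ we prove by induction:
\begin{enumerate}
\item[(a)] $\Psi_i$ is independent of $c$ and is spanned by its intersections with $X_0$ and $Y_0$;
\item[(b)] if $\xi\in Z_i\otimes X_0$ and $\ell_\xi+b$ is central, then $\xi\in Z_i\otimes(X_0\cap\Psi_i)$;
\item[(c)] if $w_\chi b\ne0$ is central, then $\chi_2\in\Psi_i$ and $w_{\chi_1}\sA^i$ contains a nonzero central element.
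\end{enumerate}
For $i=0$ these are trivial, as $\Psi_0=\Psi$.

Assume them for some $i\le n$. Let $b\in\sA^{i+1}_c$ and $\xi\in Z_{i+1}\otimes X_0$, and suppose that $\ell_\xi+b$, or $w_\chi b\ne0$, commutes with $\m_i$. Then $b$ commutes with $Z_i$ by \eqref{inner}. Take components in a $Z_i$-basis of the ring $K$ of Lemma~\ref{lem:descent}, and apply (b) or (c) to them. In the first case we obtain $\xi\in Z_{i+1}\otimes(X_0\cap\Psi_i)$. In the second we obtain $\chi_2\in\Psi_i$ and, by Lemma~\ref{lem:const}, a central $\beta\in w_{\chi_1}\sA^i$ with $\beta^m\in Z_i^\times$.

Suppose that $i<n$, and write $a'=\{v_{i+1},a\}$. Let $\psi_1,\dots,\psi_s$ be a basis of $X_0\cap\Psi_i$, put $w_j=w_{\psi_j}$, and let $\eta\in Y_0\cap\Psi_i$. The $w_j$ and $\ell_\eta$ are central in every fibre of $\sA^i$, hence in $\sA^i$. So they lie in $Z_i$ by Lemma~\ref{lem:const}. For $\psi=\eta+\sum a_j\psi_j\in\Psi_i$, equation \eqref{exp} gives
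\begin{equation}\label{res}
\partial_\psi(v_{i+1})=\ell_\eta'+\sum a_j\,w_j'/w_j\in Z_i,
\end{equation}
which does not depend on $c$. Also $\beta'/\beta=(\beta^m)'/(m\beta^m)$. If $v_{i+1}$ commutes with $Z_i$, it follows that $\Psi_{i+1}=\Psi_i$ and $\beta'=0$, so (a)--(c) hold for $i+1$.

Otherwise $Z_i=Z_{i+1}(y)$ and the derivation is $d/dy$. We take residues at the finite points of the $y$-line over $\overline{Z_{i+1}}$. A derivative has no residues, and $g'/g$ has residue $\operatorname{ord}g$. So \eqref{res} vanishes if and only if $\ell'_\eta=0$ and $\sum a_j\operatorname{ord}w_j=0$ at every point. The latter equations have integer coefficients, which proves (a).

In (b), the element $b$ commutes with $\m_i$, so $b\in Z_i$ by Lemma~\ref{lem:descent}. Writing $\xi=\sum z_j\otimes\psi_j$, we have $\sum z_jw_j'/w_j+b'=0$. Thus the $z_j$ satisfy the same integer equations, which proves (b).

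In (c) we similarly have $w_\chi b=w_{\chi_2}\beta u$ with $u\in Z_i^\times$. Put $g=(\beta u)^m\in Z_i^\times$. Centrality says that
$g'/(mg)+\partial_{\chi_2}(v_{i+1})=0$.
The residues of the first term lie in $\Q$. Those of the second lie in $\Q'$, by \eqref{res} and the definition of $X_2$. So $g$ has no zeros or poles, and both terms vanish. Thus $\chi_2\in\Psi_{i+1}$, and $\beta u$ commutes with $\m_{i+1}$ in the family. This completes the induction.

Since $\Psi(P)=\Psi_n$, we have proved (1). The second paragraph, with $i=n$, gives (2) and the first part of (3). Finally let $\chi\in X_1$. The space $Z_n\beta$ is $\h$-stable and has nonzero intersection with the image of $w_\chi U_\hbar(\m_n)[\delta^{-1}]$, on which $\h$ acts locally finitely. So we may choose $\beta$ to be a weight vector in this intersection. Then $\beta^{-1}w_\chi b\in\Frac\sD_c$ has the opposite weight. It lifts to a weight vector $u\in\sD$ by Lemma~\ref{lem:model}(2), and $\beta u$ is central.
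\end{proof}

\begin{lemma}\label{lem:ideals}
Let $\widetilde\sA=\bigoplus w_\chi\ell^\alpha\sA$ and $\widetilde\sA'=\bigoplus_{\chi\in X_1/X_0}w_\chi\sA$.
\begin{enumerate}
\item Every ideal of $\widetilde\sA_c$, of $\widetilde\sA'_c$, or of $\widetilde\sA'\otimes Z(\hbar)$ is generated by central elements.
\item The centre of $\widetilde\sA_c$ lies in the ring generated by $\widetilde\sA'_c$, the $w_\chi$ with $\chi\in X_2\cap\Psi(P)$, and the $\ell_\psi$ with $\psi\in X_0\cap\Psi(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We treat an ideal $I$ of $\widetilde\sA_c$; the other cases are the same without the variables $\ell$. Intersect $I$ with a finite sum of the spaces $w_\chi\sA_c[\ell]$. Order the monomials first by $\chi$ and then by a monomial order in $\ell$. The leading coefficients attached to a given monomial form an ideal of the simple ring $\sA_c$. So the intersection is generated by elements $g=w_\chi\ell^\alpha+\cdots$, where $w_\chi\ell^\alpha$ is a leading monomial that is minimal under divisibility and no other leading monomial occurs. For $x\in\q$, the element $w_\chi\{x,w_\chi^{-1}g\}$ lies in the intersection and involves no leading monomial. It is therefore zero, and $w_\chi^{-1}g$ is central.

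(2) The centre is graded by $X/X_0$ and is stable under differentiation in the variables $\ell$. So each nonzero component contains an element $w_\chi b$ with $0\neq b\in\sA_c$, which is a unit. By Proposition~\ref{prop:split}(3), it remains to treat the central elements of $\sA_c[\ell]$. Extend a basis of $X_0\cap\Psi(P)$ to one of $X_0$, and call the two sets of variables $\ell^{(1)}$ and $\ell^{(2)}$. If a central element involves $\ell^{(2)}$, differentiation gives one of the form $\sum z_j\ell^{(2)}_j+b(\ell^{(1)})$, with $z_j\in Z$ not all zero. The $\ell^{(1)}$ commute with $\m_n$, and hence so does $\sum z_j\ell^{(2)}_j+b(0)$. This contradicts Proposition~\ref{prop:split}(2).
\end{proof}

\section{Primes of $R$ and Poisson primes of $A$}\label{P}

The goal of this section is the following result.

\begin{theorem}\label{thm:spectra}
For every finitely generated commutative $H$-algebra $A$ and every $c\in\C$, the spaces $\Pspec A$ and $\Spec\sR_c$ are homeomorphic.
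\end{theorem}

We first treat the finite extension $\Lambda'$.

\begin{proposition}\label{prop:finite}
Let $A=S(V)$. There is an isomorphism of posets $\Spec\Lambda'_0\to\Spec\Lambda'_c$ lying over $P\mapsto P_c$. It commutes with contraction along the inclusions induced by $V\subseteq V\oplus V'$.
\end{proposition}
\begin{proof}
Fix $P$ as in Section~\ref{Z}. By Lemma~\ref{lem:const}, the centre of $\widetilde\sA'$ is $\widetilde Z[\hbar]$, where $\widetilde Z=\bigoplus Z\beta_\chi$ is a commutative twisted group algebra of a subgroup of $X_1/X_0$. So $\widetilde Z$ is a product of fields. By Proposition~\ref{prop:split}(3), it maps isomorphically onto the centre of \emph{every} fibre $\widetilde\sA'_c$.

For a primitive idempotent $\varepsilon\in\widetilde Z$, let $Q$ and $Q_c$ be the kernels of the maps from $\Lambda'$ to $\varepsilon\widetilde\sA'$ and $\varepsilon\widetilde\sA'_c$. By Lemma~\ref{lem:ideals}(1), as $\varepsilon$ varies these run without repetition through the primes over $P_\hbar$ and over $P_c$. Call the primes $Q$ \emph{horizontal}. Those over $P_\hbar$ have intersection $P_\hbar\Lambda'$. The automorphisms given by the grading permute them transitively, because their fixed ring in $\widetilde Z$ is a field. So these primes have the same value of $d$. By (D1), the map $Q\mapsto Q_c$ is a bijection from the set of all horizontal primes to $\Spec\Lambda'_c$. It suffices to show that it is an isomorphism of posets for each $c$.

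We claim that if $Q,J$ are horizontal and $Q\subseteq J_c$, then $Q\subseteq J$. We induct on $d(Q)$, and let $Q$ lie over $P_\hbar$. If $J_c$ contains no element of $\sE$, then it comes from the simple ring $\varepsilon\widetilde\sA'_c$, so $J=Q$. Otherwise $J_c$ contains a prime $Q'$ minimal over $Q+(e)$, for some $e\in\sE$. By Lemma~\ref{lem:pure}, $d(Q')=d(Q)-1$. By Lemma~\ref{lem:boundary}, $Q'$ contains a horizontal prime $Q''$ over some $P'_\hbar\supsetneq P_\hbar$. This $Q''$ strictly contains one of the primes over $P_\hbar$, so $d(Q'')\le d(Q)-1$. Hence $Q'=Q''$ is horizontal. By induction $Q\subseteq Q'\subseteq J$, proving the claim. In particular $Q_c\subseteq J_c$ implies $Q\subseteq J$.

Conversely, let $Q\subseteq J$. Then $J_c$ contains a prime minimal over $Q+(\hbar-c)$, which we write as $Q'_c$ with $Q'$ horizontal. The claim gives $Q\subseteq Q'$, and Lemma~\ref{lem:pure} gives $d(Q)=d(Q'_c)+1\le d(Q')$. So $Q=Q'$ and $Q_c\subseteq J_c$.

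Finally, by the extension of (D2) to semidirect products, a horizontal prime $J$ for $V\oplus V'$ contracts to a horizontal prime $Q$ for $V$. The contraction of $J_c$ contains $Q$ and lies over the same prime of $B_c$ as $Q_c$ does. So it equals $Q_c$.
\end{proof}

If $A=S(V)/I$, then the algebras $\Lambda(A)$ and $\Lambda'(A)$ are obtained by factoring out $I$. By (D2) for the abelian ideal $V$, the condition $I\subseteq P_c$ is independent of $c$. So Proposition~\ref{prop:finite} holds for every finitely generated $H$-algebra. Taking direct sums of generating modules shows that the isomorphism is independent of $V$ and commutes with contraction to finitely generated $H$-subalgebras.

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Every closed set in either space is a finite union of closures of points, so it is enough to compare the posets. By Lemma~\ref{lem:dec} and the preceding paragraph, we may take $A=S(V)$ and construct an isomorphism $\Spec\Lambda_0\to\Spec\Lambda_c$ lying over $P\mapsto P_c$. For any prime $Q$ lying over $P_c$ we write $\Psi(Q)=\Psi(P)$.

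For a subspace $\Sigma\subseteq\Psi$, let $E_\Sigma\subseteq\sO(H/N)$ be the $H$-algebra generated by the $w_\chi$ with $\chi\in X_2\cap\Sigma$ and the $\ell_\psi$ with $\psi\in X_0\cap\Sigma$. Both $\Lambda'E_\Sigma\subseteq\Lambda$ and $\Lambda'(A\otimes E_\Sigma)$ are skew extensions of $\Lambda'$ by $E_\Sigma$. The first is defined by the derivations $\partial_\psi$, through \eqref{exp}. The second is defined by derivations that agree with these on $\Lambda'\cap W^{\rm op}$ but vanish on $V$. The two extensions therefore coincide modulo any stable ideal of $\Lambda'$ containing $\partial_\psi(V)$ for all $\psi\in\Sigma$. So if $Q\in\Spec\Lambda_c$ and $\Sigma\subseteq\Psi(Q)$, we may regard $Q^\Sigma=Q\cap\Lambda'E_\Sigma$ as a prime of $\Lambda'(A\otimes E_\Sigma)_c$.

The ring $\Lambda$ is an iterated skew Laurent and skew polynomial extension of $\Lambda'E_\Sigma$. By \eqref{inner}, each prime of the latter extends to a prime of $\Lambda$. By Lemma~\ref{lem:ideals}, every $Q\in\Spec\Lambda_c$ is the extension of $Q^{\Psi(Q)}$. Thus $Q\mapsto(\Psi(Q),Q^{\Psi(Q)})$ is a bijection from $\Spec\Lambda_c$ to
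\[\{(\Sigma,J):J\in\Spec\Lambda'(A\otimes E_\Sigma)_c,\ \Psi(J)=\Sigma\}.\]
Inclusion of primes becomes the following relation: $(\Sigma,J)\le(\Sigma',J')$ if $\Sigma\subseteq\Sigma'$ and $J$ lies in the contraction of $J'$. By Propositions~\ref{prop:split}(1) and \ref{prop:finite}, this poset is independent of $c$.
\end{proof}

\section{Dixmier-Moeglin equivalences}\label{DM}

A prime is \emph{rational} if the centre of the skewfield of fractions of the factor ring is $\C$. In the fibre at $0$, \emph{primitive} means Poisson primitive, that is, the largest Poisson ideal inside some maximal ideal.

\begin{theorem}\label{thm:DME}
For every $c\in\C$, the locally closed, primitive and rational primes of $\sR_c$ coincide.
\end{theorem}
\begin{proof}
We may assume that $A=S(V)$. The ring $\sR_c$ is noetherian and of countable dimension. So locally closed primes are primitive and primitive ideals are rational, by \cite[\S II.7]{BGo} for $c\neq0$ and by \cite{Oh} for $c=0$.

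Let $Q\in\Spec\Lambda_c$ correspond to a rational prime, and let $Q$ lie over $P_c$. Modulo $Q$, a central element of $\widetilde\sA_c$ is a quotient of two elements of $\Lambda_c/Q$ of the same $\h$-weight $\chi$. Dividing both by $w_\chi$ expresses it as a quotient of elements of $\sR_c$, so it is a scalar. By Lemma~\ref{lem:ideals}(1), $Q$ is therefore maximal among the primes over $P_c$. Also $Z=\C$, so $\mathcal V(P)$ has a dense orbit by Rosenlicht's theorem. Thus $P$ is locally closed, and so is $P_c$ by (D1). Every prime strictly containing $Q$ contracts to a prime strictly containing $P_c$, so $Q$ is locally closed.
\end{proof}

Homeomorphisms preserve locally closed points, so the proof of Theorem~\ref{ithm1} is complete.

\section{Examples}\label{E}

\begin{example}\label{eg:LS}
Let $r=\Delta\otimes\Gamma-\Gamma\otimes\Delta$, where $[\Delta,\Gamma]=\Delta$ and $\Gamma$ is diagonalisable on $A$. In $W_1$ put $\delta=1+\Delta$ and $t=\Gamma$, and write $\delta^a$ for the $w_\chi$ with $\chi(\Gamma)=-a$. Then $\delta^at=(t+a)\delta^a$. The map
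\[e(f)=\sum_k\Delta^k(f)\otimes\frac{(-\delta^{-1}t)^k}{k!}=\sum_k\Delta^k(f)\otimes\delta^{-k}\binom{-t}{k}\]
is multiplicative. If $\Gamma f=af$, then $\tilde f=\delta^ae(f)$ is invariant, and $f\mapsto\tilde f$ is a linear bijection $A\to R(A,r)$ by Lemma~\ref{lem:T}. Vandermonde's identity gives $\delta^{-b}e(f)\delta^b=\sum_j\binom bj\delta^{-j}e(\Delta^jf)$, and hence $\tilde f\tilde g=\widetilde{f*g}$. So $R(A,r)\cong(A,*)$. In particular Theorem~\ref{ithm1} applies to $R(n,a)$ for all $n$ and all $a\in\C$.
\end{example}

\begin{example}\label{eg:unip}
If $G$ is unipotent, then $W=U$. By \cite[\S2.4]{BGe}, for every Hopf $2$-cocycle $J$ of $G$ the twisted function algebra of the support of $J$ is equivariantly isomorphic to $U_1$, for a suitable $r$. So Theorem~\ref{ithm1} applies to all twists $A_J$. Letting $G\times G$ act on $\sO(G)$, it identifies the prime spectrum of the Hopf algebra ${}_J\sO(G)_J$ with a Poisson spectrum of $G$.
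\end{example}

\begin{example}\label{eg:gl}
Let $G=GL_2\ltimes M_2$, where $GL_2$ acts on $2\times2$ matrices by left multiplication. Let $\omega(x,y)$ be the trace of the $M_2$-component of $[x,y]$. This cocycle is nondegenerate and $M_2$ is Lagrangian, so $r\in\mf g\wedge\mf u$. The group acts simply transitively on the orbit of $o$, which is $T^*GL_2$. So the construction of Section~\ref{N} makes sense with $W=U[\delta^{-1}]$, the Rees ring of the differential operators on $GL_2$. For $A=\sO(G/GL_2)$ we get $\sR=W^{GL_2}\cong U_\hbar(\mf{gl}_2)$.

The annihilators of the finite-dimensional simple $U(\mf{gl}_2)$-modules have height at least three and intersect in zero. On the other hand, a Poisson prime of $S(\mf{gl}_2)$ not containing $\mf{sl}_2$ is determined by its contraction to the two-dimensional Poisson centre, so it has height at most two in $\Pspec$. Thus the points of height at least three are dense in $\Spec R$ but not in $\Pspec A$. The two spaces are not homeomorphic.
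\end{example}

We finish with rank two. The last case of the proof adapts the argument of \cite[Lemmas~3.2 and 3.3]{Jo}. The map $\Phi$ is a change of gauge of the kind studied in \cite{BMMP}.

\begin{proof}[Proof of Theorem~\ref{ithm2}]
Let $R=(A,*)$. Call an ideal of $A$ \emph{stable} if $\Delta$ and $\Gamma$ preserve it. Stable ideals are Poisson ideals and ideals of $R$, and $I*J\subseteq IJ$ for stable $I,J$. The map $\Phi-1$ lowers the $\Delta$-degree, so $\Phi$ is bijective and maps each stable ideal onto itself.

Let $P$ be a prime of $R$ or a Poisson prime of $A$, and let $I$ be the largest stable ideal in $P$. The primes of $A$ minimal over $I$ are stable and some product of them lies in $I$, so $I$ is prime. Passing to $A/I$, it suffices to match the primes with $I=0$ when $A$ is a domain. This is trivial if $\Delta=0$. So suppose that $\Delta\ne0$, and put $K=\ker\Delta$ and $\mf a=K\cap\Delta(A)$. Then $\mf a$ is a nonzero $\Gamma$-stable ideal of $K$.

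Suppose that $\Gamma(K)=0$, and take $0\neq v=\Delta(s)\in\mf a$. With $t=\Gamma(s)/v$ we have $A[v^{-1}]=K[v^{-1}][t]$, $\Delta=\partial_t$ and $\Gamma=t\partial_t$. The bracket is zero. In terms of generating functions,
\[\Phi(e^{zt})=e^{(e^z-1)t},\qquad e^{xt}*e^{yt}=e^{(x+y+xy)t}.\]
So $\Phi:A\to R$ is a ring isomorphism.

Suppose instead that $\Gamma(b_0)\neq0$ for some $b_0\in K$. Comparing leading terms shows that $R$ is a domain, so we need only show that $P=0$. If $f\in P$ has $\Delta$-degree $k>0$, then its commutator or bracket with $b_0$ is nonzero of degree $k-1$. So $P\neq0$ forces $P\cap K\neq0$. For $b\in P\cap K$ and $\Delta^2(s)=0$ we have $s*b-b*s=\{s,b\}=\Delta(s)\Gamma(b)$. Hence $\Gamma(b)*\mf aA=\Gamma(b)\mf aA\subseteq P$. The stable ideal $\mf aA$ is not contained in $P$, so $\Gamma(b)\in P$. Thus $(P\cap K)A$ is a stable ideal inside $P$, and it must be zero.

So $\Phi$ gives a bijection of spectra. It carries the primes containing a set $S$ to those containing $\Phi(S)$, and is therefore a homeomorphism.
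\end{proof}

\begin{remark}
In \cite[Theorem~7.1]{LS} the homeomorphism is stated to be the identity on subsets of $A$. This needs adjusting for some values of $a$. For instance, in $R(1,0)$ the Poisson ideal $(X_0-1,X_1-1)$ does not contain $X_1*(X_1-1)=X_1^2+X_0X_1-X_1$. Replacing the identity by $\Phi$ corrects the statement for all $a$.
\end{remark}

\end{document}
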